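\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\m{\mathfrak m}
\newcommand\tG{\widetilde G}
\newcommand\tZ{\widetilde Z}

\title{Universality of highly twisted pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a pretzel knot with at least three columns, each having at least 400 crossings, is universal: every closed orientable 3-manifold is a covering of $S^3$ branched over it. No arithmetic condition is needed. In particular, the result applies to knots of determinant one, which have no dihedral coverings. To prove it, we show that every link is contained in the pre-image of such a knot under some branched covering $S^3\to S^3$.
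\end{abstract}

\section{Introduction}\label{intro}

A link $L$ in $S^3$ is \emph{universal} if every closed connected orientable 3-manifold is a finite covering of $S^3$ branched over $L$. In such a covering, each component of the pre-image of $L$ has a branching index. We call the union of the components of index greater than one the \emph{ramification link}. The first universal links were found by Thurston \cite{Thu}, and the first universal knots by Hilden, Lozano and Montesinos \cite{HLM1}. Iterated torus knots are not universal (see \cite{HLM4}). It is an open problem to decide which knots are universal, and in particular whether all hyperbolic knots are. For recent work on universal links, see \cite{GGRR}.

For 2-bridge links the problem is solved by the following theorem.

\begin{theorem}[\cite{HLM3}]\label{thm-hlm}
Every hyperbolic 2-bridge link is universal. In particular, the figure-eight knot is universal.
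\end{theorem}

The families studied next were pretzel links and Montesinos links. For nonzero integers $p_0,\dots,p_{r-1}$, the \emph{pretzel link} $P(p_0,\dots,p_{r-1})$ consists of $r$ vertical columns of $p_0,\dots,p_{r-1}$ half twists, placed side by side and joined cyclically. If it is a knot, then at most one $p_i$ is even. Universality was proved for $P(3,3,-3)$ in \cite{HLM2}, for many pretzel links by Uchida \cite{Uch}, and for many Montesinos knots by N\'u\~nez and Rodr\'\i guez-Viorato \cite{NR}. The standard method is to find a branched covering $S^3\to S^3$ in which the pre-image of the given link contains a link known to be universal. For pretzel and Montesinos knots, such coverings have been supplied by the irregular dihedral coverings, whose degrees divide the determinant. The results obtained in this way depend on the arithmetic of the parameters, and the method does not start when the determinant is one.

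We solve the problem for all highly twisted pretzel knots.

\begin{theorem}\label{thm-main}
Let $K=P(p_0,\dots,p_{r-1})$ be a pretzel knot. Suppose that at least three of the $p_i$ satisfy $|p_i|\geq 400$, and that the even entry, if there is one, is among them. Then $K$ is universal.
\end{theorem}

This follows from Theorem \ref{thm-hlm} and the next theorem, by taking $\Lambda$ to be the figure-eight knot and composing coverings.

\begin{theorem}\label{thm-sublink}
Let $K$ be as in Theorem \ref{thm-main}, and let $\Lambda$ be any link. Then there is a covering $S^3\to S^3$ branched over $K$ whose ramification link contains $\Lambda$ as a sublink. All its branching indices are $1$ or $k$, where $k$ depends only on $K$.
\end{theorem}

For odd $a,b,c$, the knot $P(a,b,c)$ has trivial Alexander polynomial exactly when $ab+bc+ca=-1$. We therefore obtain the following.

\begin{corollary}
{\rm (1)} For each $r\geq 3$, among the $r$-tuples with entries in $[-N,N]$ which define pretzel knots, the proportion defining universal knots tends to $1$ as $N\to\infty$.

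{\rm (2)} For each $m>200$, the knot $P(1-2m,\,2m+1,\,2m^2-1)$ is universal and has trivial Alexander polynomial.
\end{corollary}

\begin{remark}
Some hypothesis on the entries is necessary, since $P(-2,3,5)$ is a torus knot. We have not tried to optimize the constant 400. Our result falls short of a classification of all universal pretzel knots, and the question for general hyperbolic knots remains open.
\end{remark}

We now outline the proof. Each column of $K$ closes up to a $(2,p_i)$-torus link, and we assemble a covering over $K$ from coverings over these torus links. For one long column we use a large Seifert fibered 3-sphere, described by a plane graph. For the other columns we use many copies of fixed coverings. The pieces can be assembled in many ways, indexed by perfect matchings of a graph. Each way gives $S^3$, and the ramification link is obtained from a union of Seifert fibers by band surgery along the matching. By choosing the plane graph and the matching suitably, we make some of its components trace out a given link.

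Section \ref{sec-torus} constructs the coverings over torus links, and Section \ref{sec-glue} assembles them. In Section \ref{sec-proof} we prove Theorem \ref{thm-sublink}, assuming Lemma \ref{lem-graph} on the existence of certain plane graphs. That lemma is proved in Section \ref{sec-graph}.

\section{Ribbon graphs and coverings over torus links}\label{sec-torus}

Let $D\subset\C$ be the unit disk, and let $\gamma$ be the segment joining $x=-1/2$ to $y=1/2$. For a nonzero integer $p$, put
$$U=D\times\R\,/\,(z,t+1)\sim((-1)^pz,t).$$
Attach a solid torus to $U$ with meridian
$$\mu:\ t\mapsto(e^{\pi ipt},t)\qquad(0\leq t\leq1).$$
The result is $S^3$, and the image $T_p$ of $\{x,y\}\times\R$ is a closed 2-braid with $p$ half twists. (This fixes our sign convention for half twists.) We regard $x$, $y$ and $\gamma$ as lying in $D\times\{0\}$.

A \emph{ribbon graph} is a finite graph with a cyclic order of the edge-ends at each vertex. Let $\tG$ be a connected bipartite ribbon graph, whose two classes of vertices we call $x$-vertices and $y$-vertices. Its thickening $F$ is a covering of $D$ branched over $\{x,y\}$, in which $\tG$ is the pre-image of $\gamma$. We measure length on $\partial F$ in \emph{steps}. One step covers half of $\partial D$ and runs along one side of an edge.

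Let $h$ be an automorphism of $\tG$ which preserves the two classes if $p$ is even and exchanges them if $p$ is odd. It extends to a periodic map of $F$ covering $z\mapsto(-1)^pz$. Suppose that
\begin{itemize}
\item[($*$)] $h$ moves each component of $\partial F$ along itself by $-p$ steps.
\end{itemize}
Then every lift of $\mu$ to
$$\widetilde U=F\times\R\,/\,(\zeta,t+1)\sim(h(\zeta),t)$$
closes up after one turn. Hence $\widetilde U\to U$ extends, without further branching, to a covering $M(\tG,h)\to S^3$ branched over $T_p$. The pre-image of $\gamma$ is $\tG$. The pre-image of $T_p$ consists of the vertical circles through the vertices, and the branching indices are the valences.

Condition ($*$) is a form of A'Campo's t\^ete-\`a-t\^ete property \cite{ACa}. Seifert fibered coverings over torus knots have been studied before; see, for example, \cite{NRL}.

In what follows all vertices have valence $1$ or $k$, for some $k>1$. A vertex of valence $k$ is \emph{large}, and an edge ending at a vertex of valence $1$ is \emph{pendant}. By a \emph{numbering} at a large vertex we mean a numbering of its edge-ends by $\Z/k$, in the cyclic order or its reverse.

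\begin{lemma}\label{lem-small}
Let $p$ be odd, put $s=(|p|+1)/2$, and let $k>1$ be a multiple of $s$. Then there is a covering $Q\to S^3$ branched over $T_p$ with the following properties.

{\rm (1)} The pre-image of $\gamma$ has one large $x$-vertex and one large $y$-vertex, and its other vertices have valence $1$.

{\rm (2)} For suitable numberings at the two large vertices, the edges numbered $j$ coincide if $s$ divides $j$, and are pendant otherwise.

{\rm (3)} $Q\cong S^3$, and the union of the ramification link and the edge numbered $0$ is a planar theta-curve.
\end{lemma}

\begin{proof}
Take the plane tree with two adjacent vertices of valence $s$ and $2s-2$ further vertices of valence $1$. It has $|p|$ edges, so its thickening is a disk whose boundary has $2|p|$ steps. The rotation $h$ through the angle $\pi$ satisfies ($*$), and the lift of $\mu$ goes half way around this disk. So the resulting manifold, with the vertical circle $C$ through the two central vertices and the central edge $e$, is a copy of $(S^3,T_{\pm1},\gamma)$. Thus $C$ bounds a disk containing $e$. Let $Q$ be the $(k/s)$-fold cyclic covering branched over $C$, and give the number $0$ to one lift of $e$. The covering transformations rotate the edges at both large vertices by multiples of $s$, which gives (1) and (2). The disk lifts, which gives (3).
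\end{proof}

To describe the large piece, we allow a graph on $S^2$ to have a \emph{half-edge}. This is an arc with one end at a vertex and the other end free. The \emph{length} of a face is the number of edge-sides on its boundary. A pendant edge contributes $2$ to the length, but a half-edge contributes only $1$. A half-edge is not regarded as pendant.

\begin{definition}
Let $q\geq3$. A \emph{$(q,k)$-graph} is a connected graph on $S^2$ such that:
\begin{itemize}
\item every vertex has valence $1$ or $k$;
\item one face is \emph{special}, and all other faces, called \emph{ordinary}, have length $q$;
\item if $q$ is even, the special face has length $2$ and there is no half-edge;
\item if $q$ is odd, the special face has length $1$ and there is one half-edge.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-large}
Let $q=|p|\geq3$, and let $G$ be a $(q,k)$-graph with an even number $\nu$ of ordinary faces. Put $n=q\nu/2+1$ if $q$ is even, and $n=2(q\nu+1)$ if $q$ is odd. Then there is a covering $M_0=M(\tG,h)\to S^3$ branched over $T_p$ with the following properties.

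{\rm (1)} $M_0\cong S^3$. Translation in $t$ extends to an action of $\R/n\Z$ on $M_0$ with orbit space $S^2\supset G$. There is an exceptional orbit in the part over the special face, of multiplicity $q/2$ or $q$ according as $q$ is even or odd. If $q$ is odd, there is another, of multiplicity $2$, over the free end of the half-edge. All other orbits are regular.

{\rm (2)} $\tG\to G$ is an $n$-fold cyclic covering of ribbon graphs, folded over the half-edge. Its covering transformations are the integer translations. The ramification link $R_0$ of $M_0$ is the union of the orbits over the large vertices of $G$.

{\rm (3)} A lift to $\tG$ of the counterclockwise boundary of an ordinary face, followed by an orbit segment of time $\pm1$, is a loop which is null-homotopic over the closed face. The sign is the same for all ordinary faces.
\end{lemma}

\begin{proof}
Let $F_0\subset S^2$ be the thickening of $G$, where the free end of the half-edge is a cone point of order $2$. We define a homomorphism from its orbifold fundamental group to $\Z/n$. If $q$ is even, send the boundary of a face of length $\ell$ to $\ell/2$. If $q$ is odd, send it to $\ell$, and send a loop around the cone point to $n/2$. In both cases the values add up to $n$, so the homomorphism is well defined. It is onto, because the special face gives $1$. Let $F\to F_0$ be the corresponding covering, and let $\tG$ be the pre-image of $G$.

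If $q$ is even, then $G$ is bipartite, since all its faces have even length. If $q$ is odd, then $n/2$ is odd, and the homomorphism reduced modulo $2$ gives the parity of the length of a closed walk. Hence $\tG$ is bipartite, and the odd elements of $\Z/n$ exchange its two classes.

The element $q/2$ (for $q$ even) or $q$ (for $q$ odd) generates $\Z/n$. It moves each component of $\partial F$ along itself by $q$ steps. So it or its inverse is an automorphism $h$ satisfying ($*$). The lift of $\mu$ goes once around an ordinary face, and $\alpha$ times around the special face, where $\alpha=q/2$ or $q$ respectively. This gives all the assertions except $M_0\cong S^3$.

Remove from $\widetilde U$ a neighborhood of the orbit over the cone point, if there is one, and choose a section of the remaining circle bundle. Let $d_j$ be its boundary curves and $\varphi$ a regular orbit. The meridians of the missing solid tori are $\mu_j=\alpha_jd_j+\beta_j\varphi$ with $\alpha_j>0$. The class $[dt]$ takes the value $n$ on $\varphi$ and vanishes on $\sum d_j$. It takes a common value $\pm1$ on the meridians belonging to faces, and vanishes on the one belonging to the cone point. Therefore
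$$\Bigl|\sum_j\frac{\beta_j}{\alpha_j}\Bigr|=\frac{\nu+1/\alpha}{n}=\frac1{\prod_j\alpha_j}.$$
Thus $H_1(M_0)=0$. Since $M_0$ is Seifert fibered over $S^2$ with at most two exceptional fibers, it is $S^3$.
\end{proof}

\section{Matchings and coverings over pretzel knots}\label{sec-glue}

From now on, $K$ is as in Theorem \ref{thm-main}. After a cyclic permutation, we may assume that $p_1,\dots,p_{r-1}$ are odd and that $|p_0|,|p_{i_1}|,|p_{i_2}|\geq400$, where $1\leq i_1<i_2\leq r-1$. Put
$$q=|p_0|,\qquad s_i=\frac{|p_i|+1}2\quad(1\leq i\leq r-1),\qquad k={\rm lcm}(s_1,\dots,s_{r-1}),$$
and write $s=s_{i_1}$ and $s'=s_{i_2}$. Note that $k,s,s'>200$.

\begin{definition}
An edge $e$ joining two distinct large vertices is \emph{usable} if the following holds at both of its ends. In a numbering in which $e$ has number $0$, every edge-end whose number is nonzero and divisible by $s$ or by $s'$ belongs to a pendant edge. A \emph{matching} is a set of usable edges such that each large vertex is an end of exactly one of them.
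\end{definition}

Let $G$, $\tG$, $M_0$ and $R_0$ be as in Lemma \ref{lem-large}, with $p=p_0$. Lifts of usable edges of $G$ are usable edges of $\tG$.

Let $\omega$ be an edge of $\tG$ joining large vertices. Write its regular neighborhood as $N(\omega)=D^2\times[0,1]$, so that $R_0\cap N(\omega)$ consists of two short arcs, each with both endpoints on one end disk. The direction of the circle action distinguishes a \emph{lower} and an \emph{upper} endpoint on each end disk. A \emph{band surgery} along $\omega$ replaces these arcs with a 2-string braid running from one end disk to the other. The two strings are the \emph{sides} of the band. The band is \emph{level} if one side joins the two lower endpoints, and is \emph{crossed} otherwise.

\begin{proposition}\label{prop-glue}
For each matching $\m$ of $\tG$, there is a covering $S^3\to S^3$ branched over $K$, with indices $1$ and $k$, whose ramification link $R(\m)$ is obtained from $R_0\subset M_0$ by band surgeries along the edges of $\m$. Either all bands are level or all are crossed, and which of these holds depends only on $K$. If they are crossed, then $q$ is even.
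\end{proposition}

\begin{proof}
The knot $K$ lies in an unknotted solid torus $W$. There are $r$ meridian disks of $W$, each meeting $K$ twice, which separate the columns. Perform the integral surgery on the core of $S^3\setminus W$ which caps these disks off to spheres. We obtain $S^2\times S^1$, containing $K$ and the dual knot $\Gamma$, which meets each sphere once.

Cut along the spheres. The $i$-th piece, with its arcs of $K$ and $\Gamma$, is $(S^3,T_{p_i},\gamma)$ with small balls around $x$ and $y$ removed. The $y$-sphere of the $i$-th piece is glued to the $x$-sphere of the next. We construct a covering of $S^2\times S^1$ branched over $K$ in which every lift of $\Gamma$ has degree one. Integral surgery on these lifts then gives a covering $M\to S^3$ branched over $K$.

In a covering of a piece, the boundary sphere around a vertex of valence $d$ is a $d$-fold cyclic covering of the sphere below it, branched over two points. So a $y$-vertex over one piece can be glued to any $x$-vertex of the same valence over the next piece. We may prescribe one pair of edges to be matched, and the gluing then respects the cyclic orders up to reversal.

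\medskip
\emph{Gluing the large vertices.}
Let $Q_i$ be the covering given by Lemma \ref{lem-small} for $p_i$ and $k$. For each $\omega\in\m$, take new copies of $Q_1,\dots,Q_{r-1}$. Glue the $y$-end of $\omega$ to the large $x$-vertex of $Q_1$. Glue the large $y$-vertex of $Q_i$ to the large $x$-vertex of $Q_{i+1}$, and that of $Q_{r-1}$ to the $x$-end of $\omega$. Do this so that $\omega$ and the edges numbered $0$ form a closed curve. We call these copies the \emph{chain} of $\omega$.

The edges of all the pieces now join up into disjoint arcs and circles, which we call \emph{lines}. Number the edges at both ends of $\omega$ so that $\omega$ has number $0$. A line entering $Q_i$ with number $j$ leaves it with number $\pm j$ if $s_i\mid j$, and ends in a pendant edge of $Q_i$ otherwise. Since $k$ is the least common multiple of the $s_i$, only the line numbered $0$ passes through a whole chain. Hence the closed lines are those containing an edge of $\m$, and each of them has $r$ edges. Every other line is an arc between two vertices of valence $1$, and contains at most one edge of $\tG$.

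Each such arc has at most $r$ edges. This is clear unless it contains an edge $e\notin\m$ of $\tG$ with both ends large. In that case the numbers of $e$ at its ends are divisible by neither $s$ nor $s'$, because the edges of $\m$ are usable. So the line ends in some $Q_a$ with $a\leq i_1$, and begins in some $Q_b$ with $b\geq i_2$. It has $a+1+(r-b)\leq r$ edges.

\medskip
\emph{Gluing the remaining vertices.}
If an arc has $m$ edges, join its two end vertices through one-sheeted copies of the $r-m$ pieces over which it does not pass. If $m=r$, glue its end vertices to each other. Every vertex of valence $1$ is an end of exactly one arc, so all vertices have now been glued. We have a covering of $S^2\times S^1$ in which every lift of $\Gamma$ has degree one, and hence a covering $M\to S^3$.

\medskip
\emph{Identifying $M$ and its ramification link.}
A line which is an arc has a ball neighborhood disjoint from the other lines and from the ramification link. The last gluing turns this ball into a punctured $S^2\times S^1$, in which the closed-up line meets a sphere once. Integral surgery on this line turns it into a ball again. So these operations change neither the manifold nor the ramification link, and we may ignore them.

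Now let $\omega\in\m$. By Lemma \ref{lem-small} (3), removing from $Q_i$ the two vertex balls and a neighborhood of the edge $0$ leaves a cylinder $D^2\times[0,1]$, which meets the ramification link in two vertical arcs. The cylinders in the chain of $\omega$ form one cylinder of the same kind. The surgery solid torus is attached to its side along a longitudinal annulus, so it only adds a collar. Thus $N(\omega)$ is replaced by a cylinder with two vertical arcs, the end disks being matched. This leaves the manifold $M_0\cong S^3$ unchanged, and performs a band surgery on $R_0$.

Finally, the two sides of each band project homeomorphically onto the two arcs of $K$ outside the $0$-th piece. Hence the type of the band is determined by $K$. If it is crossed, then $K$ has as many components as a closed 2-braid with $q+1$ crossings, so $q$ is even.
\end{proof}

\begin{remark}\label{rmk-side}
Each side of a band is an unknotted arc in $N(\omega)$. So if a sublink of $R(\m)$ contains at most one side of each band, then the twisting of the bands does not affect it. We may then regard it as running along orbits and along the edges of $\m$ themselves.
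\end{remark}

\section{Proof of Theorem \ref{thm-sublink}}\label{sec-proof}

By a \emph{diagram} we mean a connected union $\Delta$ of oriented immersed closed curves in $\R^2\subset S^2$, having only transverse double points, and at least one. We call the double points \emph{crossings}, and the arcs between them the edges of $\Delta$.

We form a plane graph $\Delta'$ from $\Delta$. Stretch each crossing to a \emph{crossing edge}, whose tail receives the two incoming edges and whose head emits the two outgoing ones. Subdivide each edge of $\Delta$ by $4k$ new vertices. \emph{Mark} all crossing edges, and the second, fourth, \dots, $4k$-th edges on each subdivided edge. Each vertex of $\Delta'$ then lies on exactly one marked edge. Each curve of $\Delta$ becomes a closed walk whose edges are alternately marked and unmarked. The faces of $\Delta'$ correspond to those of $\Delta$.

The following lemma is proved in Section \ref{sec-graph}.

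\begin{lemma}\label{lem-graph}
For each diagram $\Delta$ there is a number $a_0$ with the following property. Suppose that a multiple $a(\Phi)\geq a_0$ of $4$ is given for each bounded face $\Phi$ of $\Delta$. Then there are $(q,k)$-graphs $G$, with arbitrarily large even numbers of ordinary faces, such that:

{\rm (1)} $G$ contains $\Delta'$, and divides each bounded face $\Phi$ into exactly $a(\Phi)$ faces. The special face and the half-edge lie in the unbounded face of $\Delta'$.

{\rm (2)} Every edge of $\Delta'$ is usable, and the marked edges extend to a matching of $G$.
\end{lemma}

Suppose that a real number, called its \emph{height}, is assigned to each of the two branches at each crossing of $\Delta$. For an edge $e$ of $\Delta$, let $\delta(e)$ be its terminal height minus its initial height. For a bounded face $\Phi$, let $a(\Phi)$ be the sum of the numbers $\pm\delta(e)$ counterclockwise around $\partial\Phi$. We call the heights \emph{positive} if the two heights at each crossing are distinct and all $a(\Phi)$ are positive.

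Let $(u,v)$ be coordinates on $\R^2$. If $\oint u\,dv=0$ on each curve of $\Delta$, then a primitive of $u\,dv$ along the curves gives heights for which $a(\Phi)$ is the area of $\Phi$. These heights are positive provided they are distinct at each crossing. This is the familiar description of a Legendrian link by its Lagrangian projection. Every link has $C^0$-close Legendrian representatives (see \cite[Chapter 3]{Gei}). Hence every link is represented by a diagram with positive heights, the higher branch being the overpass.

Positivity is an open condition and is preserved by scaling. So we may always assume that:
\begin{itemize}
\item all heights are multiples of $4$, and $a(\Phi)\geq a_0$ for every bounded $\Phi$;
\item the two heights at each crossing differ by more than the number of edges of $\Delta'$.
\end{itemize}
Given such heights, take $G$ from Lemma \ref{lem-graph}, and then $M_0$, $\tG$ and $n$ from Lemma \ref{lem-large}. We can make $n$ arbitrarily large without changing the heights. Let $\m_0$ be the pre-image in $\tG$ of the matching of $G$. Let $E$ be a thin disk neighborhood of the union of $\Delta'$ and its bounded faces. There is no exceptional orbit over $E$.

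\begin{claim}\label{claim-gauge}
After reversing the direction of the action if necessary, the part of $M_0$ over $E$ can be identified equivariantly with $E\times\R/n\Z$ so that the following hold. The lifts to $\tG$ of the crossing edges are horizontal and lie at integer heights. Along each lift of an edge $e$ of $\Delta$, the height changes monotonically by $\delta(e)$.
\end{claim}

\begin{proof}
Start with any trivialization. By Lemma \ref{lem-large} (3), we can choose the direction so that the height increases by exactly $1$, as a real number, along a lift of the boundary of an ordinary face. It then increases by $a(\Phi)$ along a lift of $\partial\Phi$. Thus the actual and the desired changes of height agree on every closed walk in $\Delta'$. Their difference is the differential of a real function on $\Delta'$. Extend this function over $E$ and use it to change the trivialization. A further constant shift puts one lift of a crossing edge, and hence all of them, at integer height.
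\end{proof}

We write $X+j$ for the translate of a subset $X\subset M_0$ by $j$. By Claim \ref{claim-gauge}, each curve of $\Delta$ lifts to a closed walk in $\tG$ which passes over the crossing edges at the assigned heights. For large $n$ this lift is a simple cycle, whose edges lie alternately in and out of $\m_0$. The same is true of its integer translates.

To \emph{switch} $\m_0$ along a union of disjoint cycles of this kind is to take its symmetric difference with their set of edges. The result is again a matching, because all edges of $\Delta'$ are usable.

Now let $\Lambda$ be a link. We replace it by its split union with its mirror image, so that orientations of $S^3$ need not be tracked. By Proposition \ref{prop-glue}, it suffices to find $G$ and $\m$ such that $R(\m)$ contains $\Lambda$.

\begin{case}
The bands are level.
\end{case}

Represent $\Lambda$ by a diagram $\Delta$ with positive heights, normalized as above. Let $\tZ\subset\tG$ be the union of the lifts of its curves at the assigned heights. For large $n$ it lies in a ball $E\times J$, where $J$ is an interval, and it is a copy of $\Lambda$. It is disjoint from $\tZ-1$. Let $\m$ be obtained by switching $\m_0$ along $\tZ$.

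Let $\omega$ be an edge of $\tZ$ not in $\m_0$. Then $\omega\in\m$. Follow the side of its band which joins the lower endpoints, in the direction of $\tZ$. The link $R(\m)$ next descends by one unit along an orbit and reaches a vertex of $\tZ-1$. The edge of $\m$ at this vertex is $\omega'-1$, where $\omega'\in\m_0$ is the edge of $\tZ$ following $\omega$. We traverse the side of its band which joins the upper endpoints, and then ascend by one unit to the next edge of $\tZ$.

Continuing in this way, we obtain a sublink of $R(\m)$ which contains at most one side of each band. By Remark \ref{rmk-side}, it is obtained from $\tZ$ by pushing each edge belonging to $\m_0$ down by one unit. The vertical rectangles used in these pushes are disjoint, and meet $\tZ$ only in their top edges. So the sublink is isotopic to $\Lambda$.

\begin{case}
The bands are crossed.
\end{case}

Here $q$ is even, so $n$ is odd and $M_0$ has just one exceptional orbit. Hence $E\times\R/n\Z$ is an unknotted solid torus, in which two orbits have linking number $\pm q/2$. This leaves two possibilities for its product structure, neither depending on $G$. By Alexander's theorem, applied once for each sign, there is a braid $\beta$ whose closure in this solid torus contains $\Lambda$ in both cases. Using Markov stabilizations, we may assume that every cycle of the permutation of $\beta$ has even length.

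Represent $\beta$ by a motion of points in the plane, in which one point moves at a time, successively along embedded arcs $c_1,\dots,c_m$. Call the ends of these arcs \emph{stations}. In general position each station lies on exactly two arcs, being the end of one and the beginning of the other.

Extend each $c_i$ to an immersed closed curve $Z_i$ with $\oint_{Z_i}u\,dv=0$, adding a loop of suitable area for this purpose. We may assume that $\Delta=\bigcup Z_i$ is a diagram, that each station is a crossing between two different curves, and that the heights given by primitives of $u\,dv$ are positive. Normalize the heights and take $G$ as above.

For any matching $\m$, a strand of $R(\m)$ rises along an orbit until it meets a vertex, crosses the edge of $\m$ at that vertex, and continues to rise. In particular, as long as only edges of $\m_0$ occur, a strand over a station zigzags upwards over its crossing edge. We now describe how to move such a strand along $c_i$.

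Let $v_0,v_1,\dots,v_{2\ell}$ be the vertices of a lift of the path in $\Delta'$ which follows $c_i$, from the head of its first station to the head of its last. Choose the lift so that the strand reaches $v_0$ from below; this is possible at every second height. Let $\tZ_i$ be the lift of $Z_i$ containing this path. Distinct branches of $\tZ_i$ over a crossing differ in height by more than $2\ell$, so the translates $\tZ_i+j$ with $0\leq j<2\ell$ are disjoint. Switch along those with $j$ even. The strand then crosses, in turn, the edges
$$v_0v_1,\quad v_1v_2+1,\quad v_2v_3+2,\quad\dots,\quad v_{2\ell-1}v_{2\ell}+(2\ell-1).$$
It arrives over the last station above all the switched edges there, and resumes its zigzag. The strands over the other stations are not affected.

All this takes place in an interval of heights whose length does not depend on $n$. The moving strand is an embedded arc in the vertical strip over the path. It can therefore be straightened in this strip to the monotone motion along $c_i$.

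Take $n$ large, and make these switches for $i=1,\dots,m$ in successive disjoint intervals between the heights $1$ and $n$. We begin at height $1/2$, with one strand over each initial station. Along each cycle of the permutation of $\beta$, we put these strands alternately over the head and the tail of their stations.

The graph $\Delta'$ is bipartite, with the heads of crossing edges in one class and the tails in the other. Since $n$ is odd and every $\delta(e)$ is even, each strand crosses an odd number of bands before it reaches height $n+1/2$. So it arrives exactly at the starting point of the next strand in its cycle. The chosen strands therefore form a sublink of $R(\m)$, which contains at most one side of each band. By Remark \ref{rmk-side} it is the closure of $\beta$, and hence contains $\Lambda$.

This proves Theorem \ref{thm-sublink}. \qed

\section{Proof of Lemma \ref{lem-graph}}\label{sec-graph}

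We first enlarge $\Delta'$ to a graph with the required valences. We then cut its faces into faces of length $q$ by joining pendant edges in pairs.

\medskip
{\bf Step 1: the valences.}
Give the tail of each marked edge the color $0$, and its head the color $1$. Adjacent vertices of $\Delta'$ have different colors. Color the faces of $\Delta$ by $0$ and $1$ in checkerboard fashion.

Let $\Phi$ be a face of color $c$, possibly the unbounded face $\Phi_\infty$. Choose a bivalent vertex of color $1-c$ on $\partial\Phi$, and attach to it, inside $\Phi$, a path with $2l(\Phi)$ new vertices. We call this path the \emph{stem} of $\Phi$; the number $l(\Phi)$ is chosen in Step 2. Color its vertices alternately, and mark its second, fourth, \dots\ edges. Call the resulting graph $H$. Its vertices have valence at most $3$, and each lies on exactly one marked edge.

Raise the valence of each vertex of $H$ to $k$ by adding pendant edges, as follows.
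\begin{itemize}
\item At a vertex of $\Delta'$, put them all in one corner, belonging to a face of the same color as the vertex.
\item On the stem of a face of color $c$, the boundary walk goes out along one side and returns along the other. At vertices of color $c$, put them on the outgoing side. At vertices of color $1-c$, put them on the returning side. (The last vertex has color $1-c$ and only one corner.)
\end{itemize}
Finally, for each edge $e$ of $\Delta$, choose an integer $\tau(e)$ with $0\leq\tau(e)<2(k-1)$. At $\tau(e)$ of the vertices on $e$ which have color $0$ and are bivalent in $H$, move one pendant edge to the other corner. At every vertex, the numbers of the edges of $H$ differ by at most $2$.

\medskip
{\bf Step 2: the lengths.}
Let $\ell(\Phi)$ be the length of the face $\Phi$ of the graph just constructed. We arrange that
\begin{equation}\label{eq-length}
\ell(\Phi)=(q+2)a(\Phi)-2\quad(\Phi\neq\Phi_\infty),\qquad
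\ell(\Phi_\infty)=(q+2)a(\Phi_\infty)+2,
\end{equation}
where $a(\Phi_\infty)$ is an arbitrarily large multiple of $4$.

All the numbers $\ell(\Phi)$ are even. Increasing $l(\Phi)$ by $1$ increases $\ell(\Phi)$ by $4(k-1)$. Increasing $\tau(e)$ by $1$ transfers length $2$ across $e$. Take a spanning tree of the dual graph of $\Delta$, rooted at $\Phi_\infty$, and put $\tau(e)=0$ for edges not dual to it. Working from the leaves to the root, choose the other $\tau(e)$ so that (\ref{eq-length}) holds modulo $4(k-1)$ for all bounded faces. If $a_0$ is large, we can then choose positive $l(\Phi)$ so that it holds exactly for these faces.

Let $w$ be the number of vertices of $H$, and $b$ the number of bounded faces. Then $H$ has $w+b-1$ edges, and after adding the pendant edges there are $wk-(w+b-1)$. The sum of all the lengths is twice this number, so
$$\ell(\Phi_\infty)=2w(k-1)+2-(q+2)\sum_{\Phi\neq\Phi_\infty}a(\Phi).$$
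Let $\nu$ be a large multiple of $4(k-1)$. By the choice of $l(\Phi_\infty)$, we can make $w$ any large even number; take $w=(q+2)\nu/(2k-2)$. Then (\ref{eq-length}) holds with $a(\Phi_\infty)=\nu-\sum_{\Phi\neq\Phi_\infty}a(\Phi)$.

\medskip
{\bf Step 3: the available pendant edges.}
Fix a face $\Phi$ of color $c$. Begin its boundary walk just after it has returned along the stem. Parametrize the walk by $[-A,B]$, at one unit of time per edge, so that it first reaches the last vertex of the stem at time $0$. Then $A+B=\ell(\Phi)$, and $|A-B|$ is bounded in terms of $\Delta$ and $k$.

Call a time \emph{eligible} if it is negative and even, or positive and odd. An eligible time is \emph{good} if the walk is then at the tip of a pendant edge, and the number of this edge at its large end is not congruent, modulo $s$ or modulo $s'$, to the number of any edge of $H$ there.

\begin{claim}\label{claim-good}
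Among $40$ consecutive eligible times of the same sign, at most $16$ are not good.
\end{claim}

\begin{proof}
Before time $0$, the tips of the pendant edges at vertices of color $c$ are visited at even times. After time $0$, those at vertices of color $1-c$ are visited at odd times. They come in runs of at least $k-3$ consecutive eligible times, each run belonging to one vertex.

Between successive runs the walk traverses two edges of $H$, or four if it passes an end of a crossing edge whose pendant edges lie in another corner. It also traverses at most two of the pendant edges moved in Step 1. So at most four eligible times lie between successive runs, and the same bound holds at the ends of the two ranges.

Since $k-3>40$, our $40$ times meet at most one such gap and at most two runs. Each run has to avoid at most three residues modulo $s$ and three modulo $s'$. As $s,s'>40$, this excludes at most six of our times from each run. In total at most $4+6+6=16$ are excluded.
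\end{proof}

Consequently, if two such sets of $40$ times are paired off by any bijection, then some pair consists of two good times.

\medskip
{\bf Step 4: cutting the faces.}
To draw a \emph{chord} between two good times, join the corresponding tips by an arc in $\Phi$, and regard the union of this arc and the two pendant edges as a single edge. This does not change the valences of large vertices. If the times differ by $d$, the chord cuts off a face of length $d-1$, and the length of the remaining face decreases by $d+1$.

We first produce the special face in $\Phi_\infty$. The times $-2,1,3,5$ are good, because their edges lie within three places of the edges of $H$ at the same vertex. If $q$ is even, draw the chord from $-2$ to $1$. If $q$ is odd, draw the chord from $1$ to $3$, and turn the pendant edge at time $5$ into a half-edge. In both cases we obtain a special face of the required length, and the rest of $\Phi_\infty$ has length $\ell(\Phi_\infty)-4$.

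Now treat each face $\Phi$, keeping the parametrization of Step 3. Put
$$\kappa=\begin{cases}q+2&(q\text{ even}),\\2(q+2)&(q\text{ odd}),\end{cases}
\qquad
\eta=\begin{cases}-1&(\Phi\neq\Phi_\infty),\\3&(\Phi=\Phi_\infty),\end{cases}
\qquad m=\frac{(q+2)a(\Phi)}\kappa.$$
Then $m$ is even, and $A+B=m\kappa+\eta-1$. If $a_0$ and $\nu$ are large, then $A/m$ and $B/m$ are within $1$ of $\kappa/2$.

Put $\theta_j=q/2$ if $q$ and $j$ are both odd, and $\theta_j=0$ otherwise. By Claim \ref{claim-good}, for $0<j<m$ we can choose good times $-\alpha_j<0$ and $\beta_j>0$ with
$$\alpha_j+\beta_j=j\kappa+\eta,\qquad
\Bigl|\alpha_j-\frac{jA}m-\theta_j\Bigr|\leq40.$$
Here $j\kappa+\eta$ is odd, as eligibility requires. It follows that $|\beta_j-jB/m+\theta_j|\leq43$.

Set $\alpha_0=\beta_0=0$, $\alpha_m=A$ and $\beta_m=B$. The successive differences of each sequence are within $87$ of $\kappa/2$ if $q$ is even, and within $87$ of $\kappa/2\pm q/2$ if $q$ is odd. Since $q\geq400$, both sequences are increasing, and $\alpha_1,\beta_1>5$. These estimates hold for all $40$ candidates at each stage, so all times considered lie in $[-A,B]$.

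Draw the chords from $-\alpha_j$ to $\beta_j$. They are disjoint, and divide $\Phi$, apart from the special face, into $m$ faces of length $\kappa-2$. If $q$ is even, these are $a(\Phi)$ faces of length $q$.

If $q$ is odd, the $j$-th of these faces has length $2q+2$. Its boundary contains a time interval of constant sign and of length at least $3q/2-85\geq q+115$. This interval is $[-\alpha_j,-\alpha_{j-1}]$ for odd $j$, and $[\beta_{j-1},\beta_j]$ for even $j$. Its interior contains two sets of $40$ consecutive eligible times which differ by a shift of $q+1$. By Claim \ref{claim-good}, it contains two good times differing by $q+1$. The chord between them divides the face into two faces of length $q$. Again $\Phi$ is divided into $a(\Phi)$ ordinary faces.

We have obtained a $(q,k)$-graph $G$ with $\nu$ ordinary faces, satisfying (1). Its large vertices are the vertices of $H$. At each of them, the edges of $H$ have distinct numbers modulo $s$ and modulo $s'$, and every other non-pendant edge-end comes from a good time. So every edge of $H$ is usable, and the marked edges of $H$ form a matching. This proves (2), and completes the proof of Lemma \ref{lem-graph}. \qed

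\end{document}
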